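\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\dom}[1]{\mathrm{Dom}(#1)}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Counting covariantly bandlimited fields: the freezing threshold in FRW
spacetimes and a Weyl law for general spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cutoff $\Om^2$ on the spectrum of the d'Alembertian is a covariant model of a
minimum length. Kempf, Chatwin-Davies and Martin showed that, in Friedmann
Robertson Walker (FRW) spacetimes, this cutoff leaves each comoving mode finitely
many degrees of freedom, and at most two above an undetermined threshold in
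wavenumber. Here we count the degrees of freedom and remove the assumption of
symmetry. For FRW spacetimes we give the exact minimum and maximum of the count
over all self-adjoint extensions, and we locate the threshold up to an explicit
error that is independent of $\Om$. In de Sitter spacetime, modes begin to
unfreeze at proper momentum about $\Om^2/2\pi H$, long before they cross the
cutoff length. We then treat any bounded causally convex region of any globally
hyperbolic spacetime of dimension $1+d\geq3$. The minimal dimension of the whole
space of bandlimited fields is finite and asymptotic to
$2\zeta(d)(2\pi)^{-2d}\cV\Om^{2d}$, where $\cV$ is a symplectic volume of light
rays. The proof also establishes, in these dimensions, the eigenvalue counting law
for the causal propagator that was recently conjectured by Jones and Yazdi.
\end{abstract}

\section{Introduction}

If nature has a shortest length, a bounded region should be able to hold only a
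limited amount of information. On a compact Riemannian manifold this expectation
is a theorem. One cuts off the spectrum of the Laplacian at $\Om^2$, and Weyl's law
says that about one degree of freedom survives per cell of side $1/\Om$. In
Lorentzian signature the corresponding cutoff \cite{Kempf} keeps the spectral
subspace of the d'Alembertian $\Box$ that belongs to $[-\Om^2,\Om^2]$. The usual
count then fails, because the set of momenta with $|p^\mu p_\mu|\leq\Om^2$ has
infinite volume. The answer also depends on a choice of self-adjoint extension of
$\Box$.

Kempf, Chatwin-Davies and Martin \cite{KCM} found that a form of finiteness
survives in FRW spacetimes. Up to a finite final time, a comoving mode of
wavenumber $k$ has a finite number $N_k$ of degrees of freedom. Their main theorem
states that there is a $K$ beyond which $N_k\leq2$ for every self-adjoint
extension, so that the mode is frozen. The theorem determines neither $K$ nor the
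size of $N_k$ below $K$, and it relies on separation of variables. Later work has
developed the sampling theory in Minkowski space \cite{Pye} and has calculated the
effect of the cutoff on primordial spectra, using explicit de Sitter eigenfunctions
\cite{CKM,CKS,WCK}. To our knowledge, the count has remained open for general scale
factors, and even finiteness has remained open for general spacetimes.

There are related results in spectral geometry. Eigenvalues of wave operators have
been counted on two-dimensional tori \cite{Kaplitskii} and on certain compact
product spacetimes \cite{FS}. For stationary spacetimes, Strohmaier and Zelditch
\cite{SZ} expressed the Weyl law for the frequencies of solutions through the
symplectic manifold of null geodesics. Closest to our problem is a conjecture of
Jones and Yazdi \cite{JY}, according to which the small eigenvalues of the causal
propagator are distributed like half the affine lengths of null geodesics. That
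conjecture concerns on-shell fields, whereas the bandlimit concerns fields that
are off shell.

Here, we show that affine lengths also govern the bandlimit. For FRW spacetimes
the relevant length is $L=\int a\,dt$. Theorem \ref{thm:frw} gives explicit
two-sided bounds on $N_k$ and shows that
\begin{equation}
K=\frac{\Om^2L}{2\pi}+O(1).
\end{equation}
Our main result, Theorem \ref{thm:main}, needs no symmetry. For a bounded causally
convex region $D$ in $1+d$ dimensions, $d\geq2$, the smallest dimension that the
space of bandlimited fields has for any self-adjoint extension is finite, and as
$\Om\to\infty$ it obeys
\begin{equation}\label{eq:intro}
\nu(\Om)\sim\int 2\left\lfloor\frac{\Om^2L_D(\gamma)}{2\pi}\right\rfloor
\frac{d\mu(\gamma)}{(2\pi)^d}.
\end{equation}
The integral is over affinely parametrized null geodesics, $\mu$ is the Liouville
measure, and $L_D(\gamma)$ is the affine length of $\gamma$ inside $D$. We also
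obtain the count for a distinguished covariant extension, and we prove the counting
law conjectured in \cite{JY}. The method is to treat the retarded propagator as a
pseudodifferential operator whose symbol is the Volterra operator along a light
ray.

We begin by collecting the tools from spectral theory that will be needed.

\section{Review of basic spectral counting}

\subsection{Bandlimits and self-adjoint extensions}

Let $S$ be a closed, densely defined symmetric operator. We call $S$
\emph{admissible} if it has no eigenvalues and if $\dom{S}$, with the graph norm,
embeds compactly in the Hilbert space. Then $S^*S$ has discrete spectrum. Let
$\nu(\Om)$ be the number of its eigenvalues in $[0,\Om^4]$, with multiplicity. By
the min-max principle, $\nu(\Om)$ is the largest dimension of a subspace of
$\dom{S}$ on which
\begin{equation}\label{eq:bern}
\|S\phi\|\leq\Om^2\|\phi\|.
\end{equation}
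For a self-adjoint extension $S'$, let $N(S',\Om)$ be the dimension of the
bandlimited space, i.e., of the spectral subspace of $S'$ for $[-\Om^2,\Om^2]$. The
next lemma belongs to the classical extension theory of von Neumann and Krein
(see \cite{AG} for background). We include the short proof.

\begin{lem}\label{lem:ext}
An admissible $S$ has equal deficiency indices $(n_0,n_0)$, $n_0\leq\infty$, and
\[
\min_{S'}N(S',\Om)=\nu(\Om),\qquad \max_{S'}N(S',\Om)=\nu(\Om)+n_0 .
\]
\end{lem}

\begin{proof}
For real $\la$, compactness and the absence of eigenvalues imply that $S-\la$ is
bounded below in norm. Both deficiency indices therefore equal
$\dim\ker(S^*-\la)$. Let $S_\la$ be the restriction of $S^*$ to
$\dom{S}\dotplus\ker(S^*-\la)$. It is symmetric, and it is self-adjoint because the
kernel and the range of $S_\la-\la$ add up to the whole space.

By the spectral theorem, $N(S',\Om)$ is the largest dimension of a subspace of
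$\dom{S'}$ on which $S'$ obeys \eqref{eq:bern}. Since $\dom{S}$ has codimension
$n_0$ in $\dom{S'}$, we have $\nu\leq N\leq\nu+n_0$.

For $\phi\in\dom{S}$ and $S^*u=\la u$, the cross terms cancel in
\begin{equation}
\|S_\la(\phi+u)\|^2-\la^2\|\phi+u\|^2=\|S\phi\|^2-\la^2\|\phi\|^2 .
\end{equation}
With $\la=\Om^2$ this shows that the upper bound is attained. Next choose
$\la>\Om^2$ such that $S^*S$ has no eigenvalue in $(\Om^4,\la^2]$. The left side is
strictly negative for nonzero $\Om$-bandlimited vectors of $S_\la$. Hence
$\phi+u\mapsto\phi$ maps them injectively into a subspace on which
$\|S\phi\|\leq\la\|\phi\|$. Such a subspace has dimension at most $\nu(\Om)$.
\end{proof}

Thus $\nu$ counts the degrees of freedom that no boundary condition can remove. For
an FRW mode, $n_0=2$, and freezing in the sense of \cite{KCM} is equivalent to
$\nu=0$.

\subsection{Asymptotics of singular values}

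Fix $d\geq2$. For a compact operator $G$, let $n(\delta,G)$ be the number of its
singular values that exceed $\delta$. Let $\overline c(G)$ and $\underline c(G)$ be
the upper and lower limits of $\delta^dn(\delta,G)$ as $\delta\to0$, and write
$c(G)$ if they agree. When these quantities are finite, Ky Fan's inequality gives
\cite{BSbook,Ponge}
\begin{equation}\label{eq:fan}
\big|\overline c(G_1)^{\frac1{d+1}}-\overline c(G_2)^{\frac1{d+1}}\big|
\leq\overline c(G_1-G_2)^{\frac1{d+1}},
\end{equation}
and the same bound holds with $\underline c$ on the left. Also
$\overline c(B_1GB_2)\leq\|B_1\|^d\|B_2\|^d\,\overline c(G)$. By finite rank
approximation, $\overline c(BG)=0$ if $B$ is compact and $\overline c(G)<\infty$.

Let $\Sigma$ be a closed $d$-manifold, and let $\Psi^r$ denote the classical
pseudodifferential operators of order $r$ on it. Fix a positive invertible elliptic
$\La\in\Psi^1$. Let $S^*\Sigma$ be the set where its principal symbol equals $1$,
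with the measure $\mu_1$ defined by $dx\,d\xi=r^{d-1}dr\,d\mu_1$. The norm closure
$\mathfrak A$ of the square matrices of a given size over $\Psi^0$ is a
$C^*$-algebra that contains the compact operators. The principal symbol extends to
a $*$-homomorphism $\sigma$ from $\mathfrak A$ to continuous matrix functions on
$S^*\Sigma$, and $\sigma$ vanishes on compact operators. In particular, $\sigma$
commutes with the continuous functional calculus. We write $\|\cdot\|_d$ for the
Schatten norm.

\begin{thm}[Birman and Solomyak]\label{thm:BS}
For $P_1,P_2\in\mathfrak A$,
\[
c(P_1\La^{-1}P_2)=\frac1{d(2\pi)^d}\int_{S^*\Sigma}
\|\sigma(P_1)\sigma(P_2)\|_d^d\,d\mu_1 .
\]
\end{thm}

For matrices over $\Psi^0$ this is the Weyl law for operators of order $-1$, which
does not require ellipticity \cite{BS,Ponge}. It extends to $\mathfrak A$ by norm
approximation and \eqref{eq:fan}.

\section{Expanding FRW spacetimes}

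Consider the metric $-dt^2+a^2(t)d\mathbf x^2$ in $1+3$ dimensions, for
$t_i<t\leq t_f$, where $t_i=-\infty$ is allowed. As in \cite{KCM}, we measure
conformal time backwards, $\eta=\int_t^{t_f}dt/a\in[0,\eta_i)$. In terms of
$U=a\phi$, the d'Alembertian of a mode $k>0$ is
\begin{equation}
\Box_kU=a^{-2}(-U''+qU-k^2U),\qquad q:=a''/a,
\end{equation}
on $L^2(a^2d\eta)$. We let $\Box_k$ denote the closed minimal operator.

\emph{Assumptions on the scale factor.} We assume that $a$ is positive and $C^2$,
and that
\begin{equation}\label{eq:LQA}
L:=\int a^2d\eta=\int a\,dt,\qquad Q:=\int|q|\,d\eta,\qquad
A:=\frac12\Big(a^2(0)+a^2(\eta_i)+\int|(a^2)'|\,d\eta\Big)
\end{equation}
are finite. The condition on $L$ is that of \cite{KCM}. The conditions on $Q$ and
$A$ are not stated there, and they control the errors in the large $k$
asymptotics. All three hold for any positive $C^2$ scale factor on a compact time
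interval, and for the entire past of de Sitter or power law inflation. If the
universe expands monotonically, then $A=a(t_f)^2$.

\subsection{Deficiency indices and phase functions}

To a function $U$ we associate $v=(v_1,v_2)$ by
\[
U=v_1\sin k\eta+v_2\cos k\eta,\qquad U'/k=v_1\cos k\eta-v_2\sin k\eta,
\]
so that $v'=k^{-1}(U''+k^2U)(\cos k\eta,-\sin k\eta)$. If $\Box_k^*U=f$, then
$U''+k^2U=qU-a^2f$, and both $q$ and $a^2f$ are integrable. By Gronwall's
inequality, $v$ is bounded and has a limit at $\eta_i$. The same holds for every
solution of
\begin{equation}\label{eq:ode}
U''+(k^2+b)U=0,\qquad b:=\la a^2-q .
\end{equation}
All solutions are thus bounded and normalizable, so the deficiency indices are
$(2,2)$. Green's formula \cite{Naimark} shows that $\dom{\Box_k}$ is characterized
by $v(0)=v(\eta_i)=0$. Hence $\Box_k$ has no eigenvalues. Its inverse is a
restriction of a Volterra operator with bounded kernel, which is Hilbert--Schmidt
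because $L<\infty$. Therefore $\Box_k$ is admissible. We write $\nu_k$ for its
count $\nu(\Om)$, and $N_k=N(\Box_k',\Om)$ for a self-adjoint extension $\Box_k'$.

For real $\la$, the solutions of \eqref{eq:ode} obey $v(\eta_i)=T_\la v(0)$ with
$T_\la\in SL(2,\mathbb R)$. Following Pr\"ufer, we write a real solution as
$v=r\mathbf e_\alpha$, with $\mathbf e_\alpha=(\cos\alpha,\sin\alpha)$. With
$\vartheta=k\eta+\alpha$,
\begin{equation}\label{eq:prufer}
\alpha'=\frac bk\sin^2\vartheta,\qquad (r^2)'=-\frac bk\,r^2\sin2\vartheta .
\end{equation}
Let $F_\la(\alpha_0)$ be the value of $\alpha(\eta_i)$ when $\alpha(0)=\alpha_0$.
Differentiating \eqref{eq:prufer} with respect to $\alpha_0$ and $\la$ gives
\begin{equation}\label{eq:derivs}
\partial_{\alpha_0}F_\la=|T_\la\mathbf e_{\alpha_0}|^{-2},\qquad
\partial_\la F_\la=\frac1{k\,r(\eta_i)^2}\int a^2U^2d\eta>0 .
\end{equation}
The next lemma adapts the rotation argument that is used for the periodic
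eigenvalues of Hill's equation (see, e.g., \cite{Eastham}).

\begin{lem}\label{lem:phase}
Let $\Phi=F_\la-F_{\la'}$, with $\la,\la'\in[-\Om^2,\Om^2]$.

(a) The dimension of $\ker(T_\la-T_{\la'})$ is the number of entries of the pair
$(\min\Phi,\max\Phi)$ that lie in $2\pi\mathbb Z$.

(b) For all $\alpha_0$,
\begin{equation}\label{eq:ek}
\Big|\Phi(\alpha_0)-\frac{(\la-\la')L}{2k}\Big|\leq
e_k:=\frac Qk+\frac{\Om^2A}{k^2}\Big(1+\frac{\Om^2L+Q}{k}\Big).
\end{equation}
\end{lem}

\begin{proof}
(a) By \eqref{eq:derivs}, $\mathbf e_{\alpha_0}$ lies in the kernel exactly when
$\Phi(\alpha_0)\in2\pi\mathbb Z$ and $\Phi'(\alpha_0)=0$. The critical points of
the $\pi$-periodic function $\Phi$ are the null directions of the quadratic form
$|T_\la v|^2-|T_{\la'}v|^2$. If this form vanishes identically, $\Phi$ is constant
and the claim follows. Otherwise there are at most two critical points modulo
$\pi$, which must be the minimum and the maximum. They cannot both give vectors in
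the kernel, because $T_\la\neq T_{\la'}$. The claim follows in this case too.

(b) By \eqref{eq:prufer},
\begin{equation}\label{eq:F}
F_\la(\alpha_0)-\alpha_0=\frac{\la L}{2k}
-\frac\la{2k}\int a^2\cos2\vartheta\,d\eta-\frac1k\int q\sin^2\vartheta\,d\eta .
\end{equation}
Insert $1=\vartheta'/k-k^{-2}b\sin^2\vartheta$ in the first integral, and integrate
the term with $\vartheta'$ by parts. Since $\sup a^2\leq A$, we obtain
\[
\Big|\int a^2\cos2\vartheta\,d\eta\Big|\leq\frac Ak+\frac{A(\Om^2L+Q)}{k^2}.
\]
Now subtract \eqref{eq:F} for $\la'$ from \eqref{eq:F} for $\la$. The two terms
that contain $q$ differ by at most $Q/k$.
\end{proof}

\subsection{The freezing threshold}

\begin{thm}\label{thm:frw}
Let $k>0$ and $\Phi=F_{\Om^2}-F_{-\Om^2}$. The minimum of $N_k$ over all
self-adjoint extensions is $\nu_k$ and the maximum is $\nu_k+2$, where
\begin{equation}\label{eq:exact}
\nu_k=\Big\lfloor\frac{\min\Phi}{2\pi}\Big\rfloor
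+\Big\lfloor\frac{\max\Phi}{2\pi}\Big\rfloor .
\end{equation}
In particular, with $e_k$ as in \eqref{eq:ek},
\begin{equation}\label{eq:stair}
2\Big\lfloor\frac{\Om^2L}{2\pi k}-\frac{e_k}{2\pi}\Big\rfloor\leq\nu_k\leq
2\Big\lfloor\frac{\Om^2L}{2\pi k}+\frac{e_k}{2\pi}\Big\rfloor .
\end{equation}
Let $K$ be the supremum of those $k$ for which some extension has $N_k>2$, and let
$C_0=Q+250A/L$. If $\Om^2L\geq2C_0$, then
\begin{equation}\label{eq:K}
|2\pi K-\Om^2L|\leq C_0 .
\end{equation}
\end{thm}

\begin{proof}
The extreme values of $N_k$ are given by Lemma \ref{lem:ext}. Suppose that
$\Box_k^*\Box_kU=\la^2U$ with $\la>0$. Then $U_\pm=\la^{-1}\Box_kU\pm U$ solve
$\Box_k^*U_\pm=\pm\la U_\pm$, and $U_+-U_-=2U\in\dom{\Box_k}$. So $U_+$ and $U_-$
have the same $v$ at both endpoints. Conversely, any such pair gives an eigenvector
$U_+-U_-$. The multiplicity of $\la^2$ is therefore
$\dim\ker(T_\la-T_{-\la})$.

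By \eqref{eq:derivs}, the minimum and maximum of $F_\la-F_{-\la}$ are continuous
and strictly increasing in $\la$, and both vanish at $\la=0$. Summing Lemma
\ref{lem:phase}(a) over $0<\la\leq\Om^2$ gives \eqref{eq:exact}. Lemma
\ref{lem:phase}(b) then gives \eqref{eq:stair}.

If $\Om^2L\geq2C_0$ and $k\geq\Om^2L/4\pi$, then
$ke_k\leq Q+4\pi(1+6\pi)A/L\leq C_0$. Hence $\nu_k=0$ when $2\pi k>\Om^2L+C_0$,
while $\nu_k\geq2$ when $2\pi k=\Om^2L-C_0$. This proves \eqref{eq:K}.
\end{proof}

\subsection{Example: de Sitter spacetime}

Let $a=e^{Ht}$, $t_i=-\infty$ and $a_f=a(t_f)$. Then $L=a_f/H$, $Q=2Ha_f$ and
$A=a_f^2$. For $\Om\geq23H$, Theorem \ref{thm:frw} gives
\begin{equation}
\Big|\frac K{a_f}-\frac{\Om^2}{2\pi H}\Big|\leq41H .
\end{equation}
In \cite{KCM}, unfreezing was associated with the crossing of the cutoff length,
$k/a_f\approx\Om$. We see that it begins at a momentum that is larger by the factor
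$\Om/2\pi H$. For example, if $\Om/H=10^5$, then by \eqref{eq:stair} a mode with
$k/a_f=10\,\Om$ already has more than $3000$ degrees of freedom for every
extension.

We can also derive the law that was fitted numerically in \cite{KCM}. The extension
used there has the domain $\dom{\Box_k}\dotplus\ker\Box_k^*$, which corresponds to
the boundary condition $v(\eta_i)=T_0v(0)$. Its eigenvalues are the zeros of
$\det(T_\la-T_0)$. By Lemma \ref{lem:phase} and monotonicity, there is no nonzero
eigenvalue in the band if $\Om^2L/2k+e_k<2\pi$, and there is one if
$\Om^2L/2k-e_k\geq2\pi$. In the variable $Z=k/(Ha_f)$ of \cite{KCM}, the threshold
for this extension is therefore
\begin{equation}
Z=\frac1{4\pi}\Big(\frac\Om H\Big)^2+O(1),\qquad \Om/H\to\infty .
\end{equation}
The coefficient reported in \cite{KCM} is $0.07988$, while $1/4\pi\approx0.07958$.

\section{The number of degrees of freedom in a general spacetime}

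Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $1+d$, with
$d\geq2$. Let $D\subset M$ be nonempty, open, relatively compact and causally
convex. The last condition means that a causal curve with endpoints in $D$ stays in
$D$. Examples are causal diamonds and slabs between compact Cauchy surfaces. No
smoothness of $\partial D$ is assumed. Let $S$ be the closure in $L^2(D)$ of $\Box$
on $C_c^\infty(D)$.

A future-directed null geodesic $\gamma_{x,\xi}$ is fixed by its position $x$ and
spatial momentum $\xi\neq0$ on a Cauchy surface $\Sigma$. We normalize its affine
parameter $s$ by $d\gamma^\mu/ds=p^\mu$. The Liouville measure $d\mu=dx\,d\xi$ does
not depend on $\Sigma$. We define
\begin{equation}
L_D(\gamma):=\int_\gamma1_D\,ds,\qquad
\cV(D):=\mu\{\gamma:\ L_D(\gamma)>1\}.
\end{equation}
Since $L_D$ is homogeneous of degree $-1$ in $\xi$, we have
$\mu\{L_D>\ell\}=\ell^{-d}\cV(D)$ and
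$\cV(D)=d^{-1}\int_{S^*\Sigma}L_D^d\,d\mu_1$.

\subsection{The retarded propagator along light rays}

As explained in the appendix, we may assume that $\overline D$ lies in the interior
of a slab $X=[0,t_f]\times\Sigma$, where $\Sigma$ is closed and
$g=-\beta\,dt^2+h_t$. We fix a smooth density $dx$ on $\Sigma$, write the volume
element as $\rho\,dt\,dx$, and identify $L^2(X)$ with $L^2(dt\,dx)$ by
$\phi\mapsto\rho^{1/2}\phi$.

Let $R$ be the retarded Green's operator of $\Box$ on $X$ \cite{BGP}. Then $R^*$ is
the advanced one, and $E=R-R^*$ is the causal propagator. By the energy estimate,
$R$ and $R^*$ map $L^2(X)$ boundedly into $H^1(X)$, so they are compact on
$L^2(X)$. Extend $\phi\in\dom{S}$ by zero. Then $\phi=RS\phi$, and if
$S\phi=\la\phi$, uniqueness for the Cauchy problem gives $\phi=0$. Hence $S$ is
admissible.

The following lemma replaces separation of variables. It is a form of the standard
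half-wave approximation and is proved in the appendix. We write
$\Gamma=\mathrm{diag}(1,-1)$.

\begin{lem}\label{lem:W}
There are a positive invertible elliptic $\La\in\Psi^1$, whose principal symbol is
even in $\xi$, and uniformly bounded, strongly continuous operators
$W(t),\widetilde W(t):L^2(\Sigma;\mathbb C^2)\to L^2(\Sigma)$ with the following
properties. We regard $W$ and $\widetilde W$ also as maps into $L^2(X)$.

(a) $\Box W=\widetilde W$, and $W\La^{-1}$ is bounded into $H^1(X)$.

(b) $R_0=R+R\cE$, where
\[
(R_0f)(t)=-i\int_0^tW(t)\Gamma\La^{-1}W(t')^*f(t')\,dt',\quad
(\cE f)(t)=-i\int_0^t\widetilde W(t)\Gamma\La^{-1}W(t')^*f(t')\,dt'.
\]

(c) For real $\chi\in C^\infty(X)$ and any time interval $I$, the operator
$W^*\chi^21_IW$ lies in $\mathfrak A$. Its symbol is
$\frac12\mathrm{diag}\big(\ell_I(x,\xi),\ell_I(x,-\xi)\big)$, where
$\ell_I(x,\xi)=\int_{\gamma_{x,\xi}}\chi^21_I\,ds$.
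\end{lem}

For $\kappa\in\{0,1,-1\}$ and $\tau\geq0$, consider
\begin{equation}
G_{\kappa,\tau}:=\chi(R+\kappa R^*)\chi\,\big(1+\tau^2\chi WW^*\chi\big)^{-1/2}.
\end{equation}
For large $\tau$, the last factor suppresses sources that emit waves. This will
impose the condition that fields in $\dom{S}$ vanish to the future of $D$ as well
as to its past.

\begin{lem}\label{lem:weyl}
Let $\ell(x,\xi)=\int_{\gamma_{x,\xi}}\chi^2ds$. On $L^2[0,\ell]$, let
$(Vu)(y)=\int_0^yu$, and let $\Pi$ be the orthogonal projection onto the constants.
Then
\begin{equation}\label{eq:weyl}
c(G_{\kappa,\tau})=\frac2{d(2\pi)^d}\int_{S^*\Sigma}
\Big\|\tfrac12(V-\kappa V^*)\big(1+\tfrac12\tau^2\ell\,\Pi\big)^{-1/2}\Big\|_d^d
\,d\mu_1 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: reduction to finitely many time slices.} The Volterra operator $V_I$
on an interval $I$ has the singular values $2|I|/(\pi(2j-1))$, $j\geq1$. Their
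$d$-th powers are summable because $d\geq2$. Also
$n(\delta,\La^{-1})\leq C\delta^{-d}$ for all $\delta>0$. Summing over $j$ gives
\begin{equation}\label{eq:tensor}
n(\delta,V_I\otimes\La^{-1})\leq C(|I|/\delta)^d .
\end{equation}
The operators $1_IR_01_I$ and $1_I\cE1_I$ are obtained from
$V_I\otimes\Gamma\La^{-1}$ by multiplying with uniformly bounded operators, so they
obey the same bound. In particular, $\cE$ is compact and $\overline c(\cE)<\infty$.
Since $R$ is compact, $\overline c(R_0-R)=\overline c(R\cE)=0$.

Divide $[0,t_f]$ into $m$ equal intervals $I_j$, and let
$R_m=\sum_{j>l}1_{I_j}R_01_{I_l}$. Then $R_0-R_m$ is the direct sum of the $m$
diagonal blocks, so $\overline c(R_0-R_m)\leq Cm^{1-d}$. Let $G^{(m)}$ be
$G_{\kappa,\tau}$ with $R$ replaced by $R_m$. By \eqref{eq:fan},
\begin{equation}\label{eq:Gm}
\overline c\big(G_{\kappa,\tau}-G^{(m)}\big)\leq Cm^{1-d}.
\end{equation}

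\emph{Step 2: reduction to an operator on $\Sigma$.} Define
\[
Y=(\chi1_{I_1}W,\dots,\chi1_{I_m}W):\ L^2(\Sigma;\mathbb C^m\otimes\mathbb C^2)
\to L^2(X).
\]
Let $\Theta$ be the $m\times m$ matrix with ones strictly below the diagonal and
zeros elsewhere, and let $J$ be the $m\times m$ matrix whose entries are all one.
With $\Theta_\kappa=(\Theta-\kappa\Theta^T)\otimes\Gamma$,
\[
G^{(m)}=-iY\Theta_\kappa\La^{-1}Y^*(1+\tau^2YJY^*)^{-1/2}.
\]
Let $Y=\mathcal U|Y|$ be the polar decomposition. The identity
$Y^*p(YJY^*)=|Y|\,p(|Y|J|Y|)\,\mathcal U^*$ holds for polynomials $p$, and hence
for continuous functions. So $G^{(m)}=\mathcal U\widehat G\,\mathcal U^*$, where
\[
\widehat G=-i|Y|\Theta_\kappa\La^{-1}|Y|\,(1+\tau^2|Y|J|Y|)^{-1/2}.
\]
Both $\widehat G$ and its adjoint vanish on $\ker|Y|$. Therefore $\widehat G$ and
$G^{(m)}$ have the same nonzero singular values. The operator $Y^*Y$ is block
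diagonal, and it lies in $\mathfrak A$ by Lemma \ref{lem:W}(c). Thus
$|Y|\in\mathfrak A$, and Theorem \ref{thm:BS} applies to $\widehat G$.

\emph{Step 3: the symbol.} The symbol splits into two blocks, one for each sign in
$\Gamma$. They contribute equally, by the substitution $\xi\to-\xi$. In the first
block, $\sigma(|Y|)$ is $y=\mathrm{diag}(\sqrt{\ell_j/2})$, with
$\ell_j=\ell_{I_j}(x,\xi)$. Divide $[0,\ell]$ into consecutive intervals of lengths
$\ell_j$. Identify the $j$-th basis vector with the normalized indicator function
of the $j$-th interval, omitting those $j$ with $\ell_j=0$. Then
\[
yJy=\tfrac12\ell\,\Pi,\qquad y\Theta y=\tfrac12V_m,
\]
where the kernel of $V_m$ is that of $V$ with the diagonal squares removed. Hence
$c(G^{(m)})$ equals the right side of \eqref{eq:weyl} with $V_m$ in place of $V$.
Finally,
\[
\|V-V_m\|_d^2\leq\|V-V_m\|_2^2=\tfrac12\sum_j\ell_j^2\leq C/m,
\]
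uniformly on $S^*\Sigma$. Let $m\to\infty$ and use \eqref{eq:Gm} and
\eqref{eq:fan}.
\end{proof}

We need three cases of \eqref{eq:weyl}. Write
\[
\cV_\chi:=\frac1d\int_{S^*\Sigma}\ell^d\,d\mu_1,\qquad
w_d:=\frac{2\zeta(d)}{(2\pi)^{2d}} .
\]
For $\kappa=0$, the operator in the integrand differs from $\frac12V(1-\Pi)$ by a
rank one operator of norm at most $\sqrt\ell/\tau$. Since $V$ maps
$\cos(j\pi y/\ell)$ to $(\ell/j\pi)\sin(j\pi y/\ell)$, the singular values of
$\frac12V(1-\Pi)$ are $\ell/2\pi j$, $j\geq1$. For $\kappa=1$, note that
$\frac12(V-V^*)$ inverts $d/dy$ with antiperiodic boundary conditions. So
$\frac14(V-V^*)$ has the singular values $\ell/2\pi j$ with $j$ odd, each twice.
For $\kappa=-1$, we have $V+V^*=\ell\,\Pi$. It follows that
\begin{equation}\label{eq:three}
\lim_{\tau\to\infty}c(G_{0,\tau})=w_d\cV_\chi,\qquad
c(\tfrac12G_{1,0})=2(1-2^{-d})w_d\cV_\chi,\qquad
c(G_{-1,0})=\frac{2\cV_\chi}{(4\pi)^d}.
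\end{equation}

\subsection{The Weyl law}

Among the self-adjoint extensions of $S$, one is singled out by the geometry. The
operator $G_D=\frac121_D(R+R^*)1_D$ on $L^2(D)$ is compact and self-adjoint. It is
injective because $\Box G_Df=f$ in $D$, and it obeys $G_DS\phi=\phi$. Hence
$\Box_D:=G_D^{-1}$ is a self-adjoint extension of $S$ with discrete spectrum. This
is a version, for bounded regions, of the prescription of \cite{CKM}, where the
extension is fixed by the Hermitian part of the Feynman propagator. We can now
prove our main result.

\begin{thm}\label{thm:main}
Let $D$ be a nonempty, open, relatively compact and causally convex region in a
smooth globally hyperbolic spacetime of dimension $1+d\geq3$.

(i) The minimum $\nu(\Om)$, over all self-adjoint extensions, of the dimension of
the space of bandlimited fields on $D$ is finite for every $\Om$, and
\begin{equation}\label{eq:main}
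\nu(\Om)\sim\frac{2\zeta(d)}{(2\pi)^{2d}}\,\cV(D)\,\Om^{2d},\qquad\Om\to\infty .
\end{equation}

(ii) For the extension $\Box_D$, the dimension obeys
$N(\Box_D,\Om)\sim2(1-2^{-d})\,\nu(\Om)$.

(iii) The number of eigenvalues of $i1_DE1_D$ that exceed $\delta$ is asymptotic to
$\cV(D)/(4\pi\delta)^d$ as $\delta\to0$.
\end{thm}

\begin{proof}
We use smooth weights with $0\leq\chi\leq1$. Call $\chi$ \emph{inner} if it is
compactly supported in $D$, and \emph{outer} if $\chi=1$ on $D$. Since
$D=I^+(D)\cap I^-(D)$, the set $\partial D$ lies in two achronal boundaries. It
meets each line of constant $x$ at most twice, so it has measure zero. By Fubini's
theorem, almost every null geodesic spends zero affine time in $\partial D$.
Dominated convergence now shows that $\cV_\chi\to\cV(D)$, both for inner weights
that increase to $1_D$ and for outer weights that decrease to $1_{\overline D}$.

For any compact $G$, any inner $\chi_1$ and any outer $\chi_2$,
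\[
n(\delta,\chi_1G\chi_1)\leq n(\delta,1_DG1_D)\leq n(\delta,\chi_2G\chi_2).
\]
By \eqref{eq:three}, we obtain $c(G_D)=2(1-2^{-d})w_d\cV(D)$ and
$c(1_DE1_D)=2\cV(D)/(4\pi)^d$. The first formula gives (ii) once (i) is known. The
second gives (iii), because complex conjugation reverses the sign of the
self-adjoint operator $i1_DE1_D$.

For (i), finiteness follows from Lemma \ref{lem:ext}, and it remains to estimate
the dimension of subspaces on which \eqref{eq:bern} holds. Set
\[
\|u\|_\tau^2:=\|u\|^2+\tau^2\|W^*\chi u\|^2 .
\]
Then $n(\delta,G_{0,\tau})$ is the largest dimension of a subspace of $L^2(X)$
whose nonzero elements obey
\begin{equation}\label{eq:var}
\|\chi R\chi u\|>\delta\|u\|_\tau .
\end{equation}

\emph{Upper bound.} Let $\chi$ be outer. Suppose that $\phi\in\dom{S}$ obeys
\eqref{eq:bern}, and set $u=S\phi$. Then $\chi u=u$ and $\chi R\chi u=\phi$.
Integration by parts gives $W^*u=\widetilde W^*\phi$, first for test functions and
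then by closure. Hence
\[
\|u\|_\tau^2\leq\big(\Om^4+\tau^2\|\widetilde W\|^2\big)\|\chi R\chi u\|^2 .
\]
So $\nu(\Om)\leq n(\delta,G_{0,\tau})$ for every
$\delta<(\Om^4+\tau^2\|\widetilde W\|^2)^{-1/2}$, and therefore
$\limsup\Om^{-2d}\nu(\Om)\leq c(G_{0,\tau})$. We let $\tau\to\infty$ and then let
$\chi$ decrease to $1_{\overline D}$. By \eqref{eq:three}, the bound tends to
$w_d\cV(D)$.

\emph{Lower bound.} Let $\chi$ be inner, with support $\mathcal K$. By global
hyperbolicity and causal convexity, $J^+(\mathcal K)\cap J^-(\mathcal K)$ is a
compact subset of $D$. Choose $\theta\in C_c^\infty(D)$ equal to $1$ near this set.
For $u\in L^2(X)$, put $f=\chi u$ and $\phi=\theta Rf$. Approximating $u$ by test
functions and using the energy estimate, we see that $\phi\in\dom{S}$, with
\begin{equation}\label{eq:trial}
S\phi=f+[\Box,\theta]Rf,\qquad\|\phi\|\geq\|\chi R\chi u\| .
\end{equation}
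A point in the support of $d\theta$ lies outside at least one of the closed sets
$J^\pm(\mathcal K)$. Near that point, either $Rf=0$ or $Rf=Ef$. Since
$[\Box,\theta]$ is a first order differential operator,
$\|[\Box,\theta]Rf\|\leq C\|Ef\|_{H^1(X)}$.

The function $Ef$ solves the homogeneous wave equation. By the energy estimate, its
$H^1(X)$ norm is controlled by its $H^1$ norm on a slab $[t_1,t_f]\times\Sigma$
that is later than $\overline D$. On that slab, Lemma \ref{lem:W}(b) gives
\[
Ef=Rf=-iW\Gamma\La^{-1}W^*f-R\cE f .
\]
With Lemma \ref{lem:W}(a), we conclude that
\begin{equation}\label{eq:Sphi}
\|S\phi\|\leq\|u\|+C_1\big(\|W^*\chi u\|+\|\cE\chi u\|\big),
\end{equation}
where $C_1$ is independent of $\tau$ and $\Om$.

Fix $\tau>0$. Since $\cE$ is compact, $\|\cE\chi u\|\leq\|u\|/\tau$ on a subspace
of finite codimension $m_\tau$. On this subspace, \eqref{eq:Sphi} gives
$\|S\phi\|\leq(1+2C_1/\tau)\|u\|_\tau$. Intersect it with a subspace of largest
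dimension on which \eqref{eq:var} holds for $\delta=(1+2C_1/\tau)\Om^{-2}$. By
\eqref{eq:trial}, the map $u\mapsto\phi$ is injective on the intersection, and its
image obeys \eqref{eq:bern}. Thus $\nu(\Om)\geq n(\delta,G_{0,\tau})-m_\tau$, and
\[
\liminf_{\Om\to\infty}\Om^{-2d}\nu(\Om)\geq(1+2C_1/\tau)^{-d}\,c(G_{0,\tau}).
\]
We let $\tau\to\infty$ and then let $\chi$ increase to $1_D$. This bound also tends
to $w_d\cV(D)$.
\end{proof}

Equation \eqref{eq:main} is the same as \eqref{eq:intro}, because
\[
\int\Big\lfloor\frac{\Om^2L_D}{2\pi}\Big\rfloor d\mu
=\sum_{j\geq1}\mu\Big\{L_D\geq\frac{2\pi j}{\Om^2}\Big\}
=\zeta(d)\Big(\frac{\Om^2}{2\pi}\Big)^d\cV(D).
\]
Similarly, the count in (iii) equals $(2\pi)^{-d}\mu\{L_D/2>\delta\}$. This is the
counting function conjectured in \cite{JY}.

\subsection{Examples: FRW slabs and causal diamonds}

Consider first a compact time interval of a smooth FRW spacetime whose spatial
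section is a flat three-torus of comoving volume $V_0$. Here $\nu$ is the sum of
the counts of the individual modes. By Lemma \ref{lem:ext}, the finiteness of $\nu$
is then exactly the freezing theorem of \cite{KCM} for the modes on the torus. We
have $L_D=L/k$ and $\cV=\frac{4\pi}3V_0L^3$. The integrand of \eqref{eq:intro} is
the staircase \eqref{eq:stair}, which we derived by an independent method.

Next let $D=\{|t|+|\mathbf x|<r\}$ in $1+3$ dimensional Minkowski space. A light
ray through $(0,\mathbf x)$ in the direction of the first axis stays in $D$ for the
time $\Delta t=r(r^2-|\mathbf x|^2)/(r^2-x_1^2)$. Hence
\[
\cV(D)=\frac{4\pi}3\int_{|\mathbf x|<r}(\Delta t)^3\,d^3x=\frac{4\pi^2r^6}9,
\qquad
\nu(\Om)\sim\frac{\zeta(3)}{72\pi^4}\,(r\Om)^6 .
\]
For $\Box_D$ the coefficient is larger by the factor $7/4$. Part (iii) gives
$r^6/(144\pi\delta^3)$, in agreement with the prediction of \cite{JY} for this
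region.

\section{Conclusions and Outlook}

We found that the number of degrees of freedom left by the covariant bandlimit is
set by the affine lengths of light rays. In FRW spacetimes this holds mode by mode,
with explicit errors, and it fixes the threshold whose existence was shown in
\cite{KCM}. In a general spacetime it holds for the total count at large $\Om$.
Rays of affine length below $2\pi/\Om^2$ do not contribute to \eqref{eq:intro},
which expresses freezing without reference to a frame.

In four dimensions the count for a region of size $r$ grows like $(r\Om)^6$,
whereas the number of spacetime cells of side $1/\Om$ grows like $(r\Om)^4$. No
choice of self-adjoint extension removes this excess. In \eqref{eq:intro} it comes
from momenta of order $r\Om^2$, which are far above the cutoff scale.

Several questions remain. Theorem \ref{thm:main} has no remainder estimate, and it
counts degrees of freedom without constructing stable sets of sample points. It
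excludes $1+1$ dimensions, where the sum behind \eqref{eq:tensor} diverges. Regions
that extend to an initial singularity are covered here only in the FRW case, under
the conditions \eqref{eq:LQA}. It would be interesting to know whether
\eqref{eq:main} extends to such regions when $\cV(D)$ is finite.

\appendix
\section{Appendix: Construction of the approximate solutions}

\emph{Reduction to a compact slab.} By \cite{BeS}, $M$ is isometric to
$\mathbb R\times\Sigma$ with $g=-\beta\,dt^2+h_t$, where the level sets of $t$ are
Cauchy surfaces. Shift $t$ and choose $t_f$ so that $0<t<t_f$ on $\overline D$. The
part of $J^+(\overline D)\cup J^-(\overline D)$ with $0\leq t\leq t_f$ is compact.
If $\Sigma$ is not compact, choose a compact smooth domain in $\Sigma$ whose
interior contains the projection of this set. Replace $\Sigma$ by the double of the
domain, and extend $\beta$ and $h_t$ smoothly without changing them near the
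projection. Within the slab, this changes neither the causal curves through
$\overline D$ nor the Green's operators on sources in $D$. So all quantities in
Theorem \ref{thm:main} are unchanged.

\emph{Normal form.} Substitute $\phi=(\beta/\rho)^{1/2}u$ in
$\langle\phi,\Box\phi\rangle=\int(\beta^{-1}|\partial_t\phi|^2-|d_x\phi|^2_{h_t})
\rho\,dt\,dx$, and integrate the first order terms by parts. On $L^2(dt\,dx)$ we
obtain
\begin{equation}
\Box=-\beta^{-1/2}\big(\partial_t^2+\cA(t)\big)\beta^{-1/2}.
\end{equation}
Here $\cA(t)$ is a smooth family of self-adjoint elliptic differential operators on
$\Sigma$ with principal symbol $\omega^2=\beta h_t^{ij}\xi_i\xi_j$. The null
geodesics, parametrized by $t$, are the orbits of the Hamiltonian $\omega$, and
along them $ds=\beta\,dt/\omega$.

\begin{proof}[Proof of Lemma \ref{lem:W}]
Choose $c_0$ with $\cA(t)+c_0\geq1$, and set $\epsilon(t)=(\cA(t)+c_0)^{1/2}$ and
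$\La=\epsilon(0)$. The powers $\epsilon(t)^r$ are smooth families in $\Psi^r$ with
principal symbols $\omega^r$ \cite{Seeley}. Let $U_\pm(t)$ solve
$\partial_tU_\pm=\mp i\epsilon U_\pm$ with $U_\pm(0)=1$. These operators are
unitary. They and their inverses are uniformly bounded on every Sobolev space
\cite{Taylor}. Define $W=(W_+,W_-)$ by
\[
W_\pm(t)=2^{-1/2}\beta^{1/2}\epsilon(t)^{-1/2}U_\pm(t)\La^{1/2}.
\]
Counting orders shows that $W(t)$ is uniformly bounded and that $W\La^{-1}$ is
bounded into $H^1(X)$.

(a) We calculate
\[
(\partial_t^2+\cA)\,\epsilon^{-1/2}U_\pm=\Big[\partial_t^2(\epsilon^{-1/2})
-c_0\epsilon^{-1/2}\mp i\big(2\,\partial_t(\epsilon^{-1/2})\,\epsilon
+\epsilon^{-1/2}\partial_t\epsilon\big)\Big]U_\pm .
\]
The symbol of order $1/2$ vanishes, since
$2\omega\,\partial_t\omega^{-1/2}+\omega^{-1/2}\partial_t\omega=0$. The square
bracket therefore lies in $\Psi^{-1/2}$, and $\widetilde W(t):=(\Box W)(t)$ is
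uniformly bounded.

(b) For $t'<t$, the kernel of $R_0$ is
$\beta(t)^{1/2}\mathcal G(t,t')\beta(t')^{1/2}$, where
\[
\mathcal G(t,t')=-\frac i2\sum_\pm\pm\,\epsilon(t)^{-1/2}U_\pm(t)U_\pm(t')^*
\epsilon(t')^{-1/2}.
\]
At $t'=t$ we have $\mathcal G=0$ and $\partial_t\mathcal G=-1$. So for smooth $f$,
the function $R_0f$ has zero Cauchy data at $t=0$ and obeys
$\Box R_0f=f+\cE f$. Hence $R_0f=R(f+\cE f)$, and this extends to $L^2(X)$ by
continuity.

(c) Let $P(t)=\frac12\epsilon^{-1/2}\beta\chi^2\epsilon^{-1/2}\in\Psi^{-1}$. By
Egorov's theorem \cite{Taylor}, $U_\pm^*PU_\pm$ is a smooth family in $\Psi^{-1}$,
whose principal symbol is $\beta\chi^2/2\omega$ evaluated along the flow of
$\pm\omega$. The orbit that starts at $(x,\xi)$ projects to $\gamma_{x,\pm\xi}$.
Since $ds=\beta\,dt/\omega$, the diagonal entries
$\La^{1/2}\big(\int_IU_\pm^*PU_\pm\,dt\big)\La^{1/2}$ of $W^*\chi^21_IW$ lie in
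$\Psi^0$ and have the stated symbols on $S^*\Sigma$.

For the off-diagonal entries, put $B=P\epsilon^{-1}/2i\in\Psi^{-2}$. Then
\[
\partial_t(U_+^*BU_-)=U_+^*(i\epsilon B+iB\epsilon+\partial_tB)U_-
=U_+^*(P+B_1)U_-,\qquad B_1(t)\in\Psi^{-2}.
\]
Integrating over $I$ shows that $\int_IU_+^*PU_-\,dt$ maps $H^{-1/2}(\Sigma)$ to
$H^{3/2}(\Sigma)$. So $W_+^*\chi^21_IW_-$ maps $L^2(\Sigma)$ to $H^1(\Sigma)$. This
entry and its adjoint are therefore compact, and they do not contribute to the
symbol.
\end{proof}

\end{document}
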